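# The heavy-hybrid spin potential at order $1/m^2$ beyond the multipole expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete spin-dependent potential of heavy quarkonium hybrids at order $1/m^2$ without expanding in the quark-antiquark distance $r$. It was previously known at this order only for $r\ll1/\Lambda_{\rm QCD}$, and at general $r$ only at order $1/m$. For the lowest hybrids there are thirteen operators, five more than in the short-distance result. We express all their coefficients through Wilson loops with at most three field insertions. Poincaré invariance gives five exact relations that generalize the Gromes relation. They fix the spin-orbit potentials in terms of lower-order potentials and one correlator free of contact divergences. We also give the first-order spin splittings of all multiplets as radial integrals.

## 1. Introduction

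A heavy quarkonium hybrid is a bound state of a heavy quark, a heavy antiquark and an excited gluon field. Hybrids are candidates for some of the XYZ mesons, and their spin splittings are one of the main tools for identifying them. The splittings can be computed directly on the lattice [1], or in the Born–Oppenheimer effective field theory (EFT) [2–5]. In the EFT, quarks of mass $m$ move in the static energies of the gluon field. The lowest hybrid static energies are $\Sigma_u^-$ and $\Pi_u$ [6].

The spin-dependent potential was obtained to order $1/m^2$ by Brambilla, Lai, Segovia, Tarrús Castellà and Vairo [7], as reported by Lai [8], and was extended in Ref. [9]. These works assume $r\ll1/\Lambda_{\rm QCD}$. Charmonium hybrids, however, have $\langle1/r\rangle$ of only 190–420 MeV [2,10].

At order $1/m$ the assumption has since been removed. Soto and Tarrús Castellà wrote the potentials as Wilson loops [4], and Soto and Tomàs Valls gave their long-distance form [10]. They have been computed on the lattice [11], recently up to $r\approx1.25$ fm [12]. The omitted $1/m^2$ terms are estimated at 30 MeV for charm [10], comparable to the splittings themselves. For ordinary quarkonium the Wilson-loop form of these terms [13,14] and the constraint from Poincaré invariance [15,16] are well established. To our knowledge, neither has been obtained for hybrids.

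In this paper we obtain both. In Section 2 we derive the potential and the Poincaré constraint for any isolated set of static levels. In Section 3 we apply them to the lowest hybrids, compare with the short-distance result, and compute the spin splittings. We conclude in Section 4.

## 2. Derivation of the spin-dependent potential

We work without light quarks, in the gauge $A_0=0$, and at $\mathbf r=\mathbf x_1-\mathbf x_2\ne0$. The known $\delta^3(\mathbf r)$ terms [9] can be added separately. In the quark-antiquark sector the NRQCD Hamiltonian is [17]

$$
\begin{aligned}
H&=H_0+\frac{h_k+h_b}{m}+\frac{h_s}{m^2}+\dots,&
H_0&=\frac12\int d^3x\,(\mathbf E^2+\mathbf B^2),\\
h_k&=\frac12\Pi_A\Pi_A,\qquad h_b=-c_F\sum_a\mathbf S_a\cdot\mathbf b_a,&
h_s&=-\frac{c_S}{4}\sum_a\epsilon^{ijk}S_a^i\{e_a^j,\Pi_a^k\},
\end{aligned}\tag{1}
$$

where $c_S=2c_F-1$. The omitted $1/m^2$ terms are spin independent. The label $a=1,2$ denotes the quark and the antiquark, and a repeated index $A=(a,j)$ is summed over six values. We use

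$$
\boldsymbol\Pi_1=-i\nabla_1-g\mathbf A(\mathbf x_1),\qquad \mathbf e_1=g\mathbf E(\mathbf x_1),\qquad \mathbf b_1=g\mathbf B(\mathbf x_1),
$$

and the same expressions in the conjugate color representation for $a=2$. We write $\dot O=i[H_0,O]$ and $D^jb_a^i=i[\Pi_a^j,b_a^i]$. In particular, $\dot\Pi_A=e_A$.

Let $\mathcal P$ project, at each $\mathbf x_1,\mathbf x_2$, onto a finite set of static levels $|n\rangle$ with energies $E_n(r)$, and let $\mathcal Q=1-\mathcal P$. We make the usual Born–Oppenheimer assumption: in the range of $r$ considered, these levels are separated from all others by a gap much larger than the heavy-quark kinetic energy. The spacings *within* the set are arbitrary. We use a Poincaré-invariant regularization, as the relation between $c_S$ and $c_F$ also requires.

We match by quantum-mechanical perturbation theory in $1/m$, as in Ref. [14]. We organize it as a unitary block diagonalization, a method familiar from molecular physics [18].

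Split every operator into $O_{\rm d}=\mathcal PO\mathcal P+\mathcal QO\mathcal Q$ and $O_{\rm o}=O-O_{\rm d}$. Set $\pi_A=(\Pi_A)_{\rm d}$ and $\alpha_A=(\Pi_A)_{\rm o}$. Only $\pi_A$ differentiates the heavy-quark wave function. Because of the gap, the map $O\mapsto\dot O$ is invertible on off-diagonal operators. We have $\dot\pi_A=(e_A)_{\rm d}$ and $\dot\alpha_A=(e_A)_{\rm o}$, and we define three more off-diagonal Hermitian operators by

$$
\dot\xi_A=-\alpha_A,\qquad \dot{\boldsymbol\beta}_a=(\mathbf b_a)_{\rm o},\qquad \dot\zeta=\{(e_A)_{\rm d},\xi_A\}.\tag{2}
$$

The generators

$$
G=-\tfrac12\{\pi_A,\xi_A\}+\tfrac12\zeta,\qquad F=-c_F\sum_a\mathbf S_a\cdot\boldsymbol\beta_a\tag{3}
$$

then satisfy $\dot G=\frac12\{\pi_A,\alpha_A\}=(h_k)_{\rm o}$ and $\dot F=(h_b)_{\rm o}$. We apply three transformations in turn.

1. Conjugation with $e^{iG/m}$ removes $(h_k)_{\rm o}/m$. Since $G$ is spin independent, the only new spin-dependent term at order $1/m^2$ is $i[G,h_b]$.
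2. Conjugation with $e^{iF/m}$ removes $(h_b)_{\rm o}/m$. At order $1/m^2$ it adds $\frac i2[F,(h_b)_{\rm o}]$ and the off-diagonal term $i[F,(h_k+h_b)_{\rm d}]$.
3. A transformation of order $1/m^2$ removes the remaining off-diagonal terms. It changes the diagonal blocks only at order $1/m^3$.

With $\langle O\rangle=\mathcal PO\mathcal P$ and $V^{(0)}=\langle H_0\rangle$, the EFT Hamiltonian is

$$
h=V^{(0)}+\frac{\pi_A\pi_A+\langle\alpha_A\alpha_A\rangle}{2m}+\frac{\langle h_b\rangle}{m}+\frac{V^{(2)}_{\rm SD}}{m^2}+\dots,\qquad
V^{(2)}_{\rm SD}=\Big\langle h_s+i[G,h_b]+\frac i2[F,h_b]\Big\rangle .\tag{4}
$$

No energy difference within the retained set appears in a denominator. This matters for hybrids, because $\Sigma_u^-$ and $\Pi_u$ become degenerate at small $r$.

We now evaluate the three terms of $V^{(2)}_{\rm SD}$. In the first,

$$
\langle\{e^j,\Pi^k\}\rangle=\{\langle e^j\rangle,\pi^k\}+\langle\{e^j,\alpha^k\}\rangle .
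$$

In the second only $b_{\rm o}$ contributes. The Leibniz rule and $(D_Ab)_{\rm o}=i[\pi_A,b_{\rm o}]+i[\alpha_A,b_{\rm d}]$ give

$$
-2i[G,b_{\rm o}]=\{\pi_A,i[\xi_A,b_{\rm o}]\}+\{\xi_A,(D_Ab)_{\rm o}\}-\{\xi_A,i[\alpha_A,b_{\rm d}]\}-i[\zeta,b_{\rm o}].\tag{5}
$$

In the third we use $S_a^jS_a^k=\frac14\delta^{jk}+\frac i2\epsilon^{ijk}S_a^i$. Its spin-dependent part is

$$
\frac{ic_F^2}{2}S_1^iS_2^j\big\langle[\beta_1^i,b_2^j]+[\beta_2^j,b_1^i]\big\rangle-\frac{c_F^2}{4}\sum_a\epsilon^{ijk}S_a^i\big\langle\{\beta_a^j,b_a^k\}\big\rangle .\tag{6}
$$

To convert these expressions to Wilson loops, define $O(t)=e^{H_0t}Oe^{-H_0t}$. Let $\mathcal W_{nn'}[\dots]$ be the Euclidean Wilson loop extending from $-T/2$ to $T/2$, with the indicated insertions on its temporal lines. Its spatial ends are chosen so that the lowest states they create are $|n\rangle$ and $|n'\rangle$, with positive overlaps. For $t_1\ge\dots\ge t_N$ the spectral decomposition gives

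$$
\langle O_1(t_1)\cdots O_N(t_N)\rangle_{nn'}=\lim_{T\to\infty}\frac{\mathcal W_{nn'}[O_1(t_1)\cdots O_N(t_N)]}{\sqrt{\mathcal W_{nn}[1]\,\mathcal W_{n'n'}[1]}} .\tag{7}
$$

Here $\mathbf e$ is the Hermitian field, which differs from the Euclidean one by a factor $i$. A subscript $c$ means that $\mathcal Q$ is inserted between neighboring operators. In terms of matrix products,

$$
\begin{aligned}
\langle AB\rangle_c&=\langle AB\rangle-\langle A\rangle\langle B\rangle,\\
\langle ABC\rangle_c&=\langle ABC\rangle-\langle A\rangle\langle BC\rangle-\langle AB\rangle\langle C\rangle+\langle A\rangle\langle B\rangle\langle C\rangle .
\end{aligned}\tag{8}
$$

Taking matrix elements between static levels shows that $\mathcal PO\mathcal Q=i\int_0^\infty dt\,\mathcal P\dot O(t)\mathcal Q$. This determines $\alpha$, $\beta$ and $\zeta$. Applied twice, it gives $\mathcal P\xi_A\mathcal Q=\int_0^\infty dt\,t\,\mathcal Pe_A(t)\mathcal Q$. Substitution yields our first result:

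$$
\boxed{V^{(2)}_{\rm SD}=\frac12\sum_{a,a'}S_a^i\Big\{\pi_{a'}^j,\;c_FC^{ij}_{aa'}-\frac{c_S}{2}\delta_{aa'}\epsilon^{ikj}\langle e_a^k\rangle\Big\}+S_1^iS_2^j\,U^{ij}+\sum_a\mathbf S_a\cdot\mathbf W_a}\tag{9}
$$

with

$$
C^{ij}_{aa'}=i\int_0^\infty dt\;t\,\langle e_{a'}^j(t)\,b_a^i(0)\rangle_c+{\rm h.c.},\tag{10}
$$

$$
U^{ij}=-\frac{c_F^2}{2}\int_0^\infty dt\,\langle b_1^i(t)b_2^j(0)+b_2^j(t)b_1^i(0)\rangle_c+{\rm h.c.},\tag{11}
$$

$$
\begin{aligned}
\mathbf W_a={}&\frac i4\int_0^\infty dt\,\langle c_S\,\mathbf e_a(t)\times\mathbf e_a(0)-c_F^2\,\mathbf b_a(t)\times\mathbf b_a(0)\rangle_c\\
&+\frac{c_F}{2}\int_0^\infty dt\;t\,\langle e_a^j(t)\,D^j\mathbf b_a(0)\rangle_c\\
&+\frac{c_F}{2}\int_0^\infty\! dt\int_0^\infty\! dt'\;t\,\Big[\langle e_A(t)\mathbf b_a(0)e_A(-t')\rangle_c-\langle e_A(t)e_A(-t')\rangle_c\langle\mathbf b_a\rangle\Big]\\
&+\frac{c_F}{2}\int_0^\infty\! dt\int_0^t\! dt'\,(t-t')\Big[\langle e_A(t)e_A(t')\mathbf b_a(0)\rangle_c+\langle e_A(t')\rangle\langle e_A(t)\mathbf b_a(0)\rangle_c\Big]+{\rm h.c.}
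\end{aligned}\tag{12}
$$

The Hermitian conjugate acts on the indices $n,n'$ and applies to the whole right-hand side. The last three lines of Eq. (12) are the last three terms of Eq. (5), in the same order.

In the spectral representation every integral factorizes into factors $\int_0^\infty ds\,s^pe^{-\omega s}=p!/\omega^{p+1}$. Here $\omega$ is the energy of a discarded level minus that of a retained one. A lower discarded level, such as $\Sigma_g^+$ for hybrids, has $\omega<0$. Its growing exponential must be subtracted from the correlator and its contribution evaluated as $p!/\omega^{p+1}$, which is what Eq. (2) prescribes.

Alternatively, one may keep $\Sigma_g^+$ in $\mathcal P$. This is necessary to describe resonant hybrid-quarkonium mixing [3], and Eq. (9) then includes the spin-dependent mixing potential at order $1/m^2$. Any level that crosses a retained one must likewise be kept in $\mathcal P$.

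The terms linear in $c_F$ can be checked in a solvable model. Take $H_0=(k^2+y^2)/2$ with $[y,k]=i$, and $\Pi=-k$, $b=y^2$. The eigenstates of $H_0+\Pi^2/2m$ have $\langle y^2\rangle_n=(n+\frac12)\sqrt{1+1/m}$. The exact coefficient of $c_FS/m^2$ is therefore $-(2n+1)/4$.

- If only $n=0$ is retained, the last three lines of Eq. (12) give $-1+\frac12+\frac14=-\frac14$.
- If $n=0,1$ are retained, the $C$ term gives $-\frac12$ for both levels, and $W$ gives $+\frac14$ and $-\frac14$. The totals are $-\frac14$ and $-\frac34$.

Both cases agree with the exact result.

We turn to Poincaré invariance. For quarkonium the constraint follows from boosting a Wilson loop with a chromomagnetic insertion [15,16]. We use an operator version of that idea. The gluonic boost generator about $\mathbf R=(\mathbf x_1+\mathbf x_2)/2$ is

$$
\mathbf Z=\frac12\int d^3x\,(\mathbf x-\mathbf R)(\mathbf E^2+\mathbf B^2).
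$$

Static sources carry no current. Poynting's theorem therefore gives, on states obeying Gauss's law,

$$
\dot{\mathbf Z}=\int d^3x\,\mathbf E\times\mathbf B=\mathbf P-\boldsymbol\Pi_1-\boldsymbol\Pi_2 ,
$$

where $\mathbf P$ is the total momentum. Translation invariance implies $[\mathbf P,\mathcal P]=0$. The off-diagonal and retained blocks of this equation are thus

$$
\mathbf Z_{\rm o}=\boldsymbol\xi_1+\boldsymbol\xi_2,\qquad \boldsymbol\pi_1+\boldsymbol\pi_2=\mathbf P-i[V^{(0)},\langle\mathbf Z\rangle].\tag{13}
$$

The canonical commutators give $i[Z^j,\mathbf A(\mathbf x)]=-(x-R)^j\mathbf E(\mathbf x)$. With $\delta\mathbf B=\mathbf D\times\delta\mathbf A$, it follows that

$$
i[Z^j,b_1^i]=\frac{r^j}{2}\,\dot b_1^i+\epsilon^{ikj}e_1^k .\tag{14}
$$

Now project Eq. (14) onto $\mathcal P$. By Eq. (13), the contribution of $\mathbf Z_{\rm o}$ is $i\langle[\xi_1^j+\xi_2^j,b_1^i]\rangle=C_{11}^{ij}+C_{12}^{ij}$. This gives our second result:

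$$
\boxed{C_{11}^{ij}+C_{12}^{ij}=\epsilon^{ikj}\langle e_1^k\rangle+\frac{i\,r^j}{2}\big[V^{(0)},\langle b_1^i\rangle\big]-i\big[\langle Z^j\rangle,\langle b_1^i\rangle\big]}\tag{15}
$$

For the single level $\Sigma_g^+$ one has $\langle\mathbf b_1\rangle=0$ and $\langle\mathbf e_1\rangle=-\nabla V^{(0)}$. Equations (9) and (15) then reproduce the Gromes relation, Eq. (21) of Ref. [16].

## 3. Analytic results

We now retain $\Sigma_u^-$ and $\Pi_u$, with energies $E_\Sigma$ and $E_\Pi$, and set $\Delta=E_\Sigma-E_\Pi$. We label the three states by the Cartesian index $n$ of an axial vector. Their phases are chosen so that time reversal acts as complex conjugation.

**Operator basis.** The operation $CP$ about $\mathbf R$ leaves the source positions fixed and equals $-1$ on all three states. It maps $\mathbf b_1\to\mathbf b_2$, $\mathbf e_1\to-\mathbf e_2$ and $\mathbf Z\to-\mathbf Z$. Hence

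$$
\langle\mathbf Z\rangle=0,\quad \langle\mathbf b_2\rangle=\langle\mathbf b_1\rangle,\quad \langle\mathbf e_2\rangle=-\langle\mathbf e_1\rangle,\quad C_{22}=-C_{11},\quad C_{21}=-C_{12},\quad \mathbf W_2=\mathbf W_1,\quad U^{ij}=U^{ji}.
$$

In the rest frame, Eq. (13) gives $\boldsymbol\pi_1=-\boldsymbol\pi_2\equiv\boldsymbol\pi$. The terms linear in spin therefore depend only on $\mathbf S=\mathbf S_1+\mathbf S_2$.

Under time reversal $\mathbf e$ is even, while $\mathbf b$ and $\boldsymbol\Pi$ are odd. So $C$ and $U$ are real symmetric matrices in $n,n'$, and $\mathbf W$ is imaginary antisymmetric. Under rotations about $\hat{\mathbf r}$ and reflections in planes containing it, the ingredients decompose as follows.

| Object | Content |
|---|---|
| symmetric matrices | $2\Sigma^++\Pi+\Delta$ |
| antisymmetric matrices | $\Sigma^-+\Pi$ |
| $S^i$ | $\Sigma^-+\Pi$ |
| $S^i\pi^j$ | $\Sigma^++2\Sigma^-+2\Pi+\Delta$ |
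| $S_1^iS_2^j+S_1^jS_2^i$ | $2\Sigma^++\Pi+\Delta$ |

Each pair of equal representations gives one invariant. There are thus five spin-orbit operators, six spin-spin operators and two momentum-independent operators linear in spin.

The same count applies to the levels of a gluelump of any integer spin $K$. The first two rows become $(K+1)\Sigma^++K\Pi+K\Delta+\dots$ and $K\Sigma^-+K\Pi+\dots$. The three numbers are then $4K+1$, $4K+2$ and $2K$, for a total of $10K+3$.

To write the thirteen operators, define $\delta_\perp^{ij}=\delta^{ij}-\hat r^i\hat r^j$ and the matrices

$$
\begin{gathered}
(P_\Sigma)_{nn'}=\hat r^n\hat r^{n'},\qquad P_\Pi=1-P_\Sigma,\qquad K^i_{nn'}=-i\epsilon^{inn'},\\
N^i_{nn'}=\delta_\perp^{in}\hat r^{n'}+\hat r^n\delta_\perp^{in'},\qquad
M^{ij}_{nn'}=\delta_\perp^{in}\delta_\perp^{jn'}+\delta_\perp^{in'}\delta_\perp^{jn}-\delta_\perp^{ij}\delta_\perp^{nn'} .
\end{gathered}
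$$

Let $\mathbf K_\parallel$ and $\mathbf K_\perp$ be the parts of $\mathbf K$ parallel and transverse to $\hat{\mathbf r}$. The only antisymmetric polar vector is $\hat{\mathbf r}\times\mathbf K$. The order-$1/m$ quantities therefore have the form

$$
\boldsymbol\pi=-i\nabla_r-\frac{1-\chi(r)}{r}\,\hat{\mathbf r}\times\mathbf K,\qquad
\langle h_b\rangle=V_\parallel\,\mathbf S\cdot\mathbf K_\parallel+V_\perp\,\mathbf S\cdot\mathbf K_\perp .\tag{16}
$$

The function $\chi$ is the nonadiabatic $\Sigma$–$\Pi$ coupling, and the kinetic term of Refs. [2,8] corresponds to $\chi=1$. Up to phase conventions, $V_\parallel$ and $V_\perp$ are the potentials $V^{sa}_{11}$ and $V^{sb}_{10}$ of Refs. [4,11,12]. At the next order,

$$
V^{(2)}_{\rm SD}=\frac12\sum_{k=1}^5S^i\{\pi^j,V_k\,t_k^{ij}\}+S_1^iS_2^jU^{ij}+W_\parallel\,\mathbf S\cdot\mathbf K_\parallel+W_\perp\,\mathbf S\cdot\mathbf K_\perp ,\tag{17}
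$$

where

$$
\begin{gathered}
t_1^{ij}=\epsilon^{ikj}\hat r^kP_\Sigma,\qquad t_2^{ij}=\epsilon^{ikj}\hat r^kP_\Pi,\qquad t_3^{ij}=\hat r^i(\hat{\mathbf r}\times\mathbf N)^j,\\
t_4^{ij}=(\hat{\mathbf r}\times\mathbf N)^i\hat r^j,\qquad t_5^{ij}=\epsilon^{ilk}\hat r^lM^{kj},\\
U^{ij}=\sum_{X=\Sigma,\Pi}P_X\Big[U_{X0}\,\delta^{ij}+U_{X2}\big(\hat r^i\hat r^j-\tfrac13\delta^{ij}\big)\Big]+U_N(\hat r^iN^j+\hat r^jN^i)+U_MM^{ij}.
\end{gathered}\tag{18}
$$

The structures in each group are mutually orthogonal. Each coefficient thus follows from Eqs. (9)–(12) by projection. As always, potentials are defined up to unitary field redefinitions. Ours are fixed by Eq. (3), and they accompany the $1/m$ potentials already computed on the lattice.

**Generalized Gromes relations.** From $\langle\mathbf e_1\rangle=i[V^{(0)},\boldsymbol\pi]$ and Eq. (16),

$$
\langle\mathbf e_1\rangle=-\hat{\mathbf r}\,(E_\Sigma'P_\Sigma+E_\Pi'P_\Pi)-\frac{\chi\Delta}{r}\,\mathbf N .\tag{19}
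$$

This also determines $\chi$ from a Wilson loop with one insertion. Expand $C_{aa'}=\sum_kC_{aa'}^{(k)}t_k$, and use $\epsilon^{ikj}N^k=t_3^{ij}-t_4^{ij}$ and $i[V^{(0)},\mathbf K_\perp]=\Delta\,\hat{\mathbf r}\times\mathbf N$. Equation (15) becomes five relations:

$$
\big(C^{(k)}_{11}+C^{(k)}_{12}\big)_{k=1,\dots,5}=\Big(-E_\Sigma',\;\;-E_\Pi',\;\;-\frac{\chi\Delta}{r},\;\;\frac{\chi\Delta}{r}-\frac{r\Delta\,V_\perp}{2c_F},\;\;0\Big).\tag{20}
$$

The first two have the quarkonium form, one for each static energy. The other three have no quarkonium counterpart. The fourth ties a $1/m^2$ potential to the $1/m$ hyperfine potential.

By Eq. (9), $\sum_kV_kt_k^{ij}=c_F(C_{11}^{ij}-C_{12}^{ij})-\frac12c_S\,\epsilon^{ikj}\langle e_1^k\rangle$. Eliminating $C_{11}$ and using $c_S=2c_F-1$, we find

$$
\boxed{\begin{gathered}
V_1=-\frac{E_\Sigma'}{2}-2c_FC_{12}^{(1)},\qquad V_2=-\frac{E_\Pi'}{2}-2c_FC_{12}^{(2)},\qquad V_3=-\frac{\chi\Delta}{2r}-2c_FC_{12}^{(3)},\\
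V_4=\frac{\Delta}{2r}\big(\chi-r^2V_\perp\big)-2c_FC_{12}^{(4)},\qquad V_5=-2c_FC_{12}^{(5)}
\end{gathered}}\tag{21}
$$

In $C_{12}$ and $U$ the two insertions lie on different quark lines, so the integrands are regular at $t=0$. Eleven of the thirteen potentials are therefore free of contact divergences. Only $W_\parallel$ and $W_\perp$ involve coincident insertions, which must be renormalized in the scheme used for $c_F$ and $c_S$.

**Comparison with the short-distance result.** Ref. [9] has the spin-orbit operators

$$
\delta_{nn'}\,\mathbf L\cdot\mathbf S,\qquad L^nS^{n'}+S^nL^{n'},\qquad r^n(\mathbf p\times\mathbf S)^{n'}+(\mathbf p\times\mathbf S)^nr^{n'} .
$$

The first two are those of Ref. [8]. In our basis the three correspond to $r(t_1+t_2)$, $r(t_2-t_3-t_5)$ and $r(2t_1+t_3-t_4)$. The spin-spin operators of Refs. [8,9] are the two quarkonium ones and

$$
\delta^{in}\delta^{jn'}+\delta^{in'}\delta^{jn}=\big(2\hat r^i\hat r^jP_\Sigma+\delta_\perp^{ij}P_\Pi+\hat r^iN^j+\hat r^jN^i+M^{ij}\big)_{nn'} .
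$$

Even with arbitrary radial coefficients, that basis covers only the special case

$$
V_3=V_5-V_4,\qquad V_1-V_2=V_5-2V_4,\qquad U_{\Sigma0}=U_{\Pi0},\qquad U_N=U_M=\tfrac13(U_{\Sigma2}-U_{\Pi2}).\tag{22}
$$

These five conditions hold at leading order in the multipole expansion, where the nonperturbative spin-orbit tensor is linear in $\mathbf r$ and the spin-spin tensor is constant. The symmetries do not impose them at general $r$.

We can also expand Eq. (10) directly, at zeroth order in $\alpha_s(1/r)$. Set $\boldsymbol\varepsilon=(\mathbf e_1-\mathbf e_2)/2$ and $\mathbf e_+=\mathbf e_1+\mathbf e_2$, with all fields at $\mathbf R$. At first order in $\mathbf r$, the insertions are displaced by $\pm\mathbf r/2$ and $H_0$ changes by $-\mathbf r\cdot\boldsymbol\varepsilon$. Since $\langle\boldsymbol\varepsilon\rangle=0$ by parity,

$$
\begin{aligned}
C_{11}^{ij}-C_{12}^{ij}\simeq ir^k\!\int_0^\infty\! dt\,t\,\Big\{&\tfrac12\langle D^ke_+^j(t)\,b_1^i(0)\rangle_c+\langle\varepsilon^j(t)\,D^kb_1^i(0)\rangle_c\\
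&+2\!\int_{-\infty}^{\infty}\! ds\,\big[\langle{\rm T}\,\varepsilon^k(s)\varepsilon^j(t)b_1^i(0)\rangle-\langle{\rm T}\,\varepsilon^k(s)\varepsilon^j(t)\rangle\langle b_1^i\rangle\big]\Big\}+{\rm h.c.},
\end{aligned}\tag{23}
$$

where T denotes time ordering. All three terms are of order $r\Lambda_{\rm QCD}^3$, the order kept in Refs. [7–9]. The second comes from the vertex $c_F(\mathbf r\cdot\mathbf D)\,\mathbf S_a\cdot\mathbf B/m$, which is not among those listed in Eq. (1) of Ref. [9].

**Spin splittings.** The multiplets are labeled by $\mathbf l=\mathbf L+\mathbf K$. With $w=l(l+1)$, the spin-independent eigenfunctions are

$$
\boldsymbol\psi=\frac1r\big[u_\Sigma(r)\,\hat{\mathbf r}\,Y_{lM}+u_\Pi(r)\,\mathbf Y_\sigma\big],\qquad \mathbf Y_+=\frac{r\nabla Y_{lM}}{\sqrt w},\qquad \mathbf Y_-=\hat{\mathbf r}\times\mathbf Y_+ .
$$

The radial functions are real, with $\int dr\,(u_\Sigma^2+u_\Pi^2)=1$. One has $u_\Sigma=0$ for $\sigma=-1$, and $u_\Pi=0$ for $l=0$. The multiplets $H_1,\dots,H_4$ of Refs. [2,8] have $(l,\sigma)=(1,+),(1,-),(0,+),(2,+)$.

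By the Wigner–Eckart theorem, the first-order shift is

$$
\delta M=a\,\mathbf l\cdot\mathbf S+s\,\mathbf S_1\cdot\mathbf S_2+q\Big[(\mathbf l\cdot\mathbf S)^2+\tfrac12\,\mathbf l\cdot\mathbf S-\tfrac13w\,\mathbf S^2\Big],\tag{24}
$$

with $a$ and $q$ absent for $l=0$. To find $wa$, we replace $\mathbf S$ by $\mathbf l$ in the terms linear in spin. To find $q$, we contract the traceless part of $U^{ij}$ with $l^il^j$ and use $l^il^j(\frac12\{l^i,l^j\}-\frac13w\delta^{ij})=w(4w-3)/6$.

For the angular integrals, write $\boldsymbol\psi=f\hat{\mathbf r}+\mathbf v$ with $\mathbf v$ transverse, and let $\boldsymbol{\mathcal D}$ be the covariant derivative on the unit sphere. Then

$$
(ir\,\pi_\perp^k\boldsymbol\psi)^n=\hat r^n(\mathcal D^kf-\chi v^k)+\mathcal D^kv^n+\chi f\,\delta_\perp^{kn},\qquad \mathbf l=\mathbf K_\parallel-i\,\hat{\mathbf r}\times\boldsymbol{\mathcal D}.
$$

The field $\mathbf Y_+$ has divergence $-\sqrt w\,Y_{lM}$ and zero curl, and the reverse holds for $\mathbf Y_-$. Integrating by parts on the sphere gives

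$$
\begin{aligned}
a&=\frac{1}{wm^2}\int dr\Big[(mV_\parallel+W_\parallel)\,u_\Pi^2+2\sqrt w\,(mV_\perp+W_\perp)\,u_\Sigma u_\Pi+\frac1r\sum_kV_k\rho_k\Big],\\
s&=\frac1{m^2}\int dr\,\big[U_{\Sigma0}u_\Sigma^2+U_{\Pi0}u_\Pi^2\big],\\
q&=\frac{3}{w(4w-3)m^2}\int dr\Big[-\frac w3U_{\Sigma2}u_\Sigma^2+\Big(1-\frac w3\Big)U_{\Pi2}u_\Pi^2-2\sqrt w\,U_Nu_\Sigma u_\Pi-\sigma w\,U_Mu_\Pi^2\Big],
\end{aligned}\tag{25}
$$

where

$$
\begin{gathered}
\rho_1=wu_\Sigma^2-\chi\sqrt w\,u_\Sigma u_\Pi,\qquad \rho_2=(w-1)u_\Pi^2-\chi\sqrt w\,u_\Sigma u_\Pi,\qquad \rho_3=\sqrt w\,u_\Sigma u_\Pi-\chi u_\Pi^2,\\
\rho_4=r\sqrt w\,(u_\Sigma u_\Pi'-u_\Pi u_\Sigma'),\qquad \rho_5=\sigma w\,u_\Pi^2-2\chi\sqrt w\,u_\Sigma u_\Pi .
\end{gathered}\tag{26}
$$

As a check, set $\chi=1$. A pure $L=0$ state has $l=1$ and $u_\Pi=\sqrt2\,u_\Sigma$, and all five $\rho_k$ vanish, as they must. For pure $L=1$ states, $\int dr\,(\rho_1+\rho_2)$ equals 1 for $l=1$ and 3 for $l=2$. These are the values of $\mathbf L\cdot\mathbf l$.

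Iterations of the $1/m$ potential must be added to Eq. (24), either perturbatively [8] or by solving the coupled equations [10].

## 4. Conclusions

We derived the spin-dependent hybrid potential at order $1/m^2$ without the multipole expansion. Equations (9)–(12) hold for any isolated set of static levels. For the lowest hybrids they give thirteen potentials, and the previously known basis is the special case (22). Poincaré invariance gives the five relations (20). These reduce the spin-orbit sector to lower-order potentials and the correlator $C_{12}$.

The results hold in the theory without light quarks, wherever the gap condition is met. The condition fails at very small $r$, where the hybrid levels enter the quarkonium-plus-glueball continuum and weakly-coupled pNRQCD should be used instead. At level crossings the retained set must be enlarged.

We have not evaluated the correlators, and so we give no new mass values. The correlators $C_{12}$ and $U$ combine two ingredients that are already in use on the lattice: hybrid end operators [11,12] and pairs of field insertions [19]. The potentials $W_\parallel$ and $W_\perp$ also need three insertions. Computing these quantities would replace the fitted $1/m^2$ parameters of Refs. [7–9] with values from QCD.
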